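\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
\textbf{LOCALLY DEFINABLE HOMOTOPY\\ WITHOUT NORMAL TRIANGULATIONS}

\medskip
{\footnotesize Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
{\footnotesize ABSTRACT. In \cite{BO2} E.~Baro and M.~Otero showed that the homotopy sets of regular paracompact locally semialgebraic spaces do not change when the field is expanded to an o-minimal structure. Here we give a short proof of this theorem, for pairs and relative to a closed subspace. The original proof rests on the normal triangulation theorem. We replace it by a Lebesgue number lemma for the cube, obtained by reparametrizing one coordinate at a time by arc length.}
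\end{quote}

\section{Introduction}

H.~Delfs and M.~Knebusch built in \cite{DK} a homotopy theory for locally semialgebraic spaces over a real closed field $R$. To use it in an o-minimal expansion of $R$, one needs to know that allowing definable maps and homotopies leaves the homotopy sets unchanged. E.~Baro and M.~Otero proved this for semialgebraic sets in \cite{BO1}, and for regular paracompact locally semialgebraic spaces in \cite[Thm.~6.1]{BO2}. This comparison theorem is the central result of \cite{BO2}, where the locally definable Hurewicz and Whitehead theorems are derived from it.

The obstacle is the failure of simplicial approximation. If $\eta>0$ is infinitesimal, the covering of $[0,1]$ by $[0,2\eta)$ and $(\eta,1]$ has no rational Lebesgue number, and no iterated barycentric subdivision refines it. In \cite{BO1} this is overcome with Baro's normal triangulation theorem \cite{B}, which requires reworking the proof of the o-minimal triangulation theorem. The argument also needs an extension lemma for normal triangulations and several reductions from \cite{DK} based on homotopy extension. The step to locally semialgebraic spaces in \cite{BO2} adds an infinite concatenation of homotopies. The treatment of A.~Pi\c{e}kosz \cite{Pi} relies on \cite{BO1}. A.~Achille and A.~Berarducci \cite{AB} have a different proof for the homotopy groups of closed and bounded semialgebraic sets without parameters, but it too uses normal triangulations. M.~Shiota's o-minimal Hauptvermutung \cite{S} is a deeper result in the same direction.

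Our proof starts from an elementary observation. The paths of a definable family in $[0,1]^k$ have a bounded number of monotone pieces. Their total variation is therefore definable, continuous in the parameters and bounded by a natural number. Reparametrizing by it, one coordinate after another, gives any finite definable open covering of a cube a rational Lebesgue number. The comparison theorem then follows by straight-line homotopies. Only semialgebraic sets are triangulated, and there is no homotopy extension lemma and no infinite concatenation. No result of \cite{B}, \cite{BO1} or \cite{BO2} is used in the proof, nor is the homotopy theory of \cite{DK}.

Several ideas are borrowed. Parametrization by arc length is classical. Treating one variable at a time is familiar from the Yomdin--Gromov method, as in \cite{PW}, and from W.~Paw{\l}ucki's reparametrizations in \cite{Pa}. The plan of composing with a map homotopic to the identity, approximating, and correcting near the fixed subspace is that of \cite{BO1}, which follows \cite[Ch.~III]{DK}. The reduction of injectivity to surjectivity comes from the same sources. Lemma \ref{lem:poly} incorporates the retraction onto the core of a complex from \cite[Ch.~III]{DK}, and Lemma \ref{lem:nbhd} is a form of the usual neighbourhood retraction (see \cite{DK84} and \cite[Ch.~8]{vdD}). The even and odd layers of Lemma \ref{lem:two} are a standard device. What we contribute is the direct proof of the Lebesgue number lemma and the shorter route from it to the theorem.

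In Section \ref{sec:prelim} we recall the definitions and list the four standard facts that we need. Section \ref{sec:cube} contains the Lebesgue number lemma. In Section \ref{sec:sets} we state and prove the comparison theorem (Theorem \ref{teo:main}). Finally, Section \ref{sec:groups} records some consequences.

\section{Preliminaries on locally definable spaces}\label{sec:prelim}

Throughout, $\cR$ is an o-minimal expansion of a real closed field $R$, and $\cR_0$ is the field $R$ with no further structure. Parameters are allowed, and all maps and functions are continuous. We write $I=[0,1]\subset R$, and $\N$ denotes the ordinary natural numbers. On $R^n$ we use the maximum norm $|\cdot|$, with the convention $\dist(x,\emptyset)=1$.

We use the terminology of \cite{BO2}. A \textbf{locally definable space} is a set covered by charts, each identified with a definable set, with open definable overlaps and definable transition maps. Our spaces are Hausdorff. A subset is an \textbf{admissible subspace} if it is definable in every chart, and a \textbf{definable subspace} if moreover it lies in finitely many charts. An \textbf{ld-map} sends each chart, by a definable map, into a definable subspace of the target. A family of subsets is \textbf{locally finite} if each chart meets only finitely many of its members. A space is \textbf{paracompact} if it has a locally finite covering by open definable subspaces, and \textbf{regular} if its topology is regular. A \textbf{pair} consists of a space and an admissible subspace.

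For the structure $\cR_0$ we speak of locally semialgebraic spaces, semialgebraic subspaces and locally semialgebraic maps. A locally semialgebraic space is regarded as a locally definable space with the same charts.

\begin{fact}[{\cite[Ch.~3]{vdD}}]\label{f:mono}
Let $f:I^n\times I\to R^k$ be a definable map. There is $p\in\N$ such that, for each $x\in I^n$, the interval $I$ can be divided into at most $p$ closed intervals on each of which every coordinate of $f(x,\cdot)$ is weakly monotone.
\end{fact}

This is the monotonicity theorem together with uniform finiteness. The latter is applied to the finite sets of points where some coordinate of $f(x,\cdot)$ is neither locally constant nor locally strictly monotone.

\begin{fact}[{\cite[Ch.~6, \S1]{vdD}}]\label{f:compact}
A definable map on a closed and bounded set is uniformly continuous and has closed and bounded image. If it is injective, it is a homeomorphism onto its image.
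\end{fact}

The other two facts concern only the semialgebraic category.

\begin{fact}[{\cite[Ch.~8, (2.9)]{vdD}}]\label{f:tri}
Given a semialgebraic set $X$ and finitely many semialgebraic subsets, there is a semialgebraic homeomorphism of $X$ onto a union of open simplices of a finite closed simplicial complex, taking each of the subsets onto a union of open simplices.
\end{fact}

\begin{fact}[{\cite{R}; \cite[Ch.~10, (1.8)]{vdD}}]\label{f:robson}
A semialgebraic subspace of a regular locally semialgebraic space is semialgebraically homeomorphic to a semialgebraic subset of some $R^n$.
\end{fact}

\section{Open coverings of the cube}\label{sec:cube}

We say that $\theta:I^n\to I^n$ \textbf{preserves faces} if $\theta(z)_i=z_i$ whenever $z_i\in\{0,1\}$. The aim of this section is Proposition \ref{prop:leb}. We begin with a single coordinate.

\begin{lema}\label{lem:arc}
Let $f:I^n\times I\to I^k$ be a definable map. There are $L\in\N$ and a definable function $a:I^n\times I\to I$ such that $a(x,0)=0$, $a(x,1)=1$ and
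$$|f(x,a(x,s))-f(x,a(x,s'))|\le L|s-s'|$$
for all $x\in I^n$ and $s,s'\in I$.
\end{lema}

\begin{proof}
Take $p$ as in Fact \ref{f:mono}, and write $\|y\|=\sum_i|y_i|$. Put
$$v(x,t)=\max_{0=r_0\le\dots\le r_p=1}\ \sum_{j=1}^p\|f(x,tr_j)-f(x,tr_{j-1})\|.$$
By Fact \ref{f:compact} the maximum exists and $v$ is continuous. Clearly $v$ is definable, $v(x,0)=0$ and $0\le v\le kp$.

Fix $x$, and consider the sums $\sum_j\|f(x,t_j)-f(x,t_{j-1})\|$ for finite partitions of $[0,t]$ with any number of points. Refining a partition does not decrease its sum. Refining the partition into at most $p$ monotone pieces does not change its sum. Hence every such sum is at most $v(x,t)$. Appending $t'$ to an optimal partition of $[0,t]$, we get
\begin{equation}\label{eq:var}
\|f(x,t')-f(x,t)\|\le v(x,t')-v(x,t)\qquad\text{for }t\le t'.
\end{equation}
Thus
$$\varphi(x,t)=\frac{t+v(x,t)}{1+v(x,1)}$$
increases strictly from $0$ to $1$ as a function of $t$. So $(x,t)\mapsto(x,\varphi(x,t))$ is a definable bijection of $I^{n+1}$, and a homeomorphism by Fact \ref{f:compact}. Write its inverse as $(x,s)\mapsto(x,a(x,s))$. The right-hand side of \eqref{eq:var} is at most $(1+kp)(\varphi(x,t')-\varphi(x,t))$, so $L=1+kp$ works.
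\end{proof}

\begin{lema}\label{lem:mod}
Let $f:I^n\to I^k$ be a definable map and $\varepsilon>0$ a rational number. There are a definable map $\theta:I^n\to I^n$ preserving faces and a positive $m\in\N$ such that
$$|z-z'|\le 1/m\quad\Longrightarrow\quad|f(\theta(z))-f(\theta(z'))|\le\varepsilon.$$
\end{lema}

\begin{proof}
We use induction on $n$, for all $k$ and $\varepsilon$ at once. The case $n=0$ is trivial. Given $f:I^n\times I\to I^k$, take $L$ and $a$ from Lemma \ref{lem:arc}, and a positive $l\in\N$ with $L/l\le\varepsilon/3$. Apply the induction hypothesis, with $\varepsilon/3$, to the map
$$I^n\to I^{k(l+1)},\qquad x\mapsto\big(f(x,a(x,j/l))\big)_{0\le j\le l}.$$
We obtain $\theta'$ and $m$, and we may assume $m\ge l$. The map
$$\theta(x,s)=\big(\theta'(x),\,a(\theta'(x),s)\big)$$
preserves faces. If $|(x,s)-(x',s')|\le 1/m$, choose $j\in\{0,\dots,l\}$ with $j/l$ within $1/l$ of both $s$ and $s'$. Then $f\circ\theta$ changes by at most $\varepsilon/3$ at each of the three steps
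$$(x,s)\ \to\ (x,j/l)\ \to\ (x',j/l)\ \to\ (x',s').$$
For the outer steps this is Lemma \ref{lem:arc}, and for the middle one it is the choice of $\theta'$.
\end{proof}

\begin{prop}[Lebesgue number lemma]\label{prop:leb}
Let $U_1,\dots,U_k$ be definable open subsets of $I^n$ which cover it. There are a definable map $\theta:I^n\to I^n$ preserving faces and semialgebraic functions $g_1,\dots,g_k\ge0$ on $I^n$, with no common zero, such that $g_i(z)>0$ implies $\theta(z)\in U_i$.
\end{prop}

\begin{proof}
Let $d_i(z)=\dist(z,I^n\setminus U_i)$ and $f_i=d_i/\max_j d_j$. Apply Lemma \ref{lem:mod} to $(f_1,\dots,f_k)$ with $\varepsilon=1/2$. For each point $c$ of the finite grid $\{0,\frac1m,\dots,1\}^n$ choose $i(c)$ with $f_{i(c)}(\theta(c))=1$. If $|z-c|\le1/m$ then $f_{i(c)}(\theta(z))\ge1/2$, so $\theta(z)\in U_{i(c)}$. It suffices to take
$$g_i(z)=\sum_{c\,:\,i(c)=i}\max\{0,\,1-m|z-c|\}.$$
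These functions have no common zero, since every $z$ is within $1/(2m)$ of the grid.
\end{proof}

\section{Homotopy sets of locally semialgebraic spaces}\label{sec:sets}

Let $(M,A)$ and $(N,B)$ be pairs of locally definable spaces. Let $C$ be a closed admissible subspace of $M$, and $h:C\to N$ an ld-map with $h(A\cap C)\subset B$. Consider the ld-maps $(M,A)\to(N,B)$ which extend $h$, and identify two of them if they are joined by an ld-homotopy $(M\times I,A\times I)\to(N,B)$ which is stationary on $C$. The set of classes is denoted by $[(M,A),(N,B)]_h^{\cR}$. The following is \cite[Thm.~6.1]{BO2}.

\begin{teo}\label{teo:main}
Let $(M,A)$ and $(N,B)$ be pairs of regular paracompact locally semialgebraic spaces, with $A$ closed in $M$. Let $C$ be a closed admissible subspace of the locally semialgebraic space $M$, and let $h:C\to N$ be a locally semialgebraic map with $h(A\cap C)\subset B$. Then the natural map
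$$\rho:[(M,A),(N,B)]_h^{\cR_0}\longrightarrow[(M,A),(N,B)]_h^{\cR}$$
is a bijection.
\end{teo}

We first deform definable maps between semialgebraic sets, and then pass to the general case.

\subsection{The semialgebraic case}

Let $X$ be a union of open simplices of a finite closed simplicial complex $K$. We do not assume that $X$ is closed. We write $\sigma\le\tau$ if $\sigma$ is a face of $\tau$, and $\sigma_x$ for the open simplex containing $x$. For $x,x'\in X$ we write $x'\preceq x$ if $\sigma_{x'}\le\sigma_x$. This relation is transitive and has the following evident properties.
\begin{itemize}
\item[(a)] If $x'\preceq x$ and $0<t\le1$, then $(1-t)x'+tx\in\sigma_x$. So all points of the segment from $x'$ to $x$ lie in $X$ and are $\preceq x$.
\item[(b)] If a union of open simplices is closed in $X$ and contains $x$, then it contains every $x'\preceq x$.
\end{itemize}

Let $b_\sigma$ be the barycentre of $\sigma$. For a family $z=(z_\sigma)$ of non-negative elements of $R$, its support is $\{\sigma:z_\sigma>0\}$. If the support is a non-empty chain for $\le$, we put
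$$\langle z\rangle=\frac{\sum_\sigma z_\sigma b_\sigma}{\sum_\sigma z_\sigma}.$$
This point lies in the largest simplex of the support. The barycentric coordinates $\lambda=(\lambda_\sigma)_{\sigma\in K}$ of the first barycentric subdivision of $K$ are semialgebraic functions with sum $1$. The support of $\lambda(x)$ is a chain with largest element $\sigma_x$, and $\langle\lambda(x)\rangle=x$. Hence:
\begin{itemize}
\item[(c)] If $x\in X$, the support of $z\ne0$ is contained in that of $\lambda(x)$, and its largest simplex lies in $X$, then $\langle z\rangle\in X$ and $\langle z\rangle\preceq x$.
\end{itemize}

\begin{lema}\label{lem:poly}
Let $U_1,\dots,U_k$ be definable open subsets of $X$ which cover it. There are a definable map $\theta:X\to X$ with $\theta(x)\preceq x$ for all $x$, and semialgebraic functions $g_1,\dots,g_k\ge0$ on $X$, with no common zero, such that $g_i(x)>0$ implies $\theta(x)\in U_i$.
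\end{lema}

\begin{proof}
We may assume $X\neq\emptyset$. Let $P$ be the set of open simplices contained in $X$. Let $Q$ be the set of points $z$ of the cube $I^P$ such that $\max_\sigma z_\sigma=1$ and the support of $z$ is a chain. Then $Q$ is a union of closed faces of the cube, so it is closed and is sent into itself by any map preserving faces. We have semialgebraic maps
$$\pi:Q\to X,\quad\pi(z)=\langle z\rangle,\qquad\qquad
e:X\to Q,\quad e(x)_\sigma=\frac{\lambda_\sigma(x)}{\max_{\tau\in P}\lambda_\tau(x)}.$$
The denominator is positive because $\sigma_x\in P$.

Apply Proposition \ref{prop:leb} to the open covering of $I^P$ by the sets $\pi^{-1}(U_i)\cup(I^P\setminus Q)$, obtaining $\theta'$ and $g'_1,\dots,g'_k$. Put $\theta=\pi\circ\theta'\circ e$ and $g_i=g'_i\circ e$. If $g_i(x)>0$ then $\theta'(e(x))\in\pi^{-1}(U_i)$, so $\theta(x)\in U_i$. Since $\theta'$ does not enlarge supports, (c) gives $\theta(x)\preceq x$.
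\end{proof}

The next lemma, which is purely semialgebraic, will keep our homotopies stationary on $C$.

\begin{lema}\label{lem:nbhd}
Let $C$ be a union of open simplices which is closed in $X$. There are semialgebraic maps $q:X\to X$ and $u:X\to I$ such that $q(x)\preceq x$ for all $x$, $q|_C=\mathrm{id}$, $u|_C=1$, and $q(x)\in C$ whenever $u(x)>0$.
\end{lema}

\begin{proof}
For $\sigma\in K$ and $x\in X$, put $\mu_\sigma(x)=0$ if $\lambda_\sigma(x)=0$, and otherwise
$$\mu_\sigma(x)=\lambda_\sigma(x)\,
\frac{\sum_{\tau\ge\sigma,\ \tau\subset C}\lambda_\tau(x)}{\sum_{\tau\ge\sigma,\ \tau\subset X}\lambda_\tau(x)}.$$
The denominator is positive, since it includes the term $\tau=\sigma_x$. As $0\le\mu_\sigma\le\lambda_\sigma$, the function $\mu_\sigma$ is continuous. Let $w=\sum_\sigma\mu_\sigma$, so that $0\le w\le1$.

Suppose $w(x)>0$, and let $\sigma$ be the largest simplex in the support of $\mu(x)$. There is $\tau\ge\sigma$ with $\tau\subset C$ and $\lambda_\tau(x)>0$. Then $\mu_\tau(x)>0$, so $\tau=\sigma$. Thus $r(x)=\langle\mu(x)\rangle$ lies in $C$, and $r(x)\preceq x$ by (c).

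If $x\in C$, then by (b) every simplex of $X$ in the support of $\lambda(x)$ lies in $C$. So $\mu(x)=\lambda(x)$, $w(x)=1$ and $r(x)=x$.

Now set $\beta=\min\{1,2w\}$ and
$$q(x)=(1-\beta(x))\,x+\beta(x)\,r(x),\qquad u=\max\{0,2w-1\},$$
with $q(x)=x$ where $w(x)=0$. The map $q$ is continuous because $r$ is bounded, and $q(x)\preceq x$ by (a). If $u(x)>0$ then $\beta(x)=1$, so $q(x)=r(x)\in C$.
\end{proof}

\begin{prop}\label{prop:affine}
Let $(X,A)$ and $(Y,B)$ be pairs of semialgebraic sets, with $A$ closed in $X$, and let $C$ be a semialgebraic subset closed in $X$. Let $f:(X,A)\to(Y,B)$ be a definable map such that $f|_C$ is semialgebraic. Then $f$ is definably homotopic to a semialgebraic map, by a homotopy of pairs which is stationary on $C$.
\end{prop}

\begin{proof}
By Fact \ref{f:tri} we may assume that $Y$ and $B$ are unions of open simplices of a complex. We may then assume the same for $X$, $A$, $C$ and the semialgebraic sets $C\cap f^{-1}(\tau)$, where $\tau$ ranges over the simplices of $Y$. We use the notation above in both complexes. For $x\in C$ we have $f(\sigma_x)\subset\sigma_{f(x)}$, so by continuity
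\begin{equation}\label{eq:order}
x'\preceq x\in C\quad\Longrightarrow\quad f(x')\preceq f(x).
\end{equation}

\emph{Step 1: a homotopy to a semialgebraic map.} For each simplex $\tau\subset Y$ let
$$U_\tau=\{x\in X:\ \lambda_\tau(f(x))>0,\ \text{and}\ (x\notin A\ \text{or}\ \tau\subset B)\}.$$
These definable sets are open, as $A$ is closed. They cover $X$, as $x\in U_\tau$ for $\tau=\sigma_{f(x)}$. Take $\theta$ and $(g_\tau)$ from Lemma \ref{lem:poly}.

The support of $(g_\tau(x))_\tau$ consists of simplices of $Y$ and is contained in the support of $\lambda(f(\theta(x)))$. If $x\in A$, then $\theta(x)\in A$ by (b), so this support consists of simplices of $B$. Therefore, by (c),
$$g(x)=\langle(g_\tau(x))_\tau\rangle$$
defines a semialgebraic map $g:(X,A)\to(Y,B)$ with $g(x)\preceq f(\theta(x))$.

Let $G$ be the concatenation of the homotopies
$$f\big((1-t)x+t\theta(x)\big)\qquad\text{and}\qquad(1-t)f(\theta(x))+tg(x).$$
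By (a) and (b), $G$ is a definable homotopy of pairs from $f$ to $g$. By (a) and \eqref{eq:order},
\begin{equation}\label{eq:G}
G(x,t)\preceq f(x)\qquad\text{for all }x\in C,\ t\in I.
\end{equation}

\emph{Step 2: making it stationary on $C$.} Take $q$ and $u$ from Lemma \ref{lem:nbhd}. By (a) and (b), $f((1-t)x+tq(x))$ is a homotopy of pairs from $f$ to $f\circ q$, stationary on $C$. We continue it with
$$H(x,t)=u(x)\,f(q(x))+(1-u(x))\,G(q(x),t).$$
If $u(x)=0$ then $H(x,t)=G(q(x),t)$. If $u(x)>0$ then $q(x)\in C$, so $H(x,t)\in\sigma_{f(q(x))}$ by \eqref{eq:G} and (a). Since $q(A)\subset A$, in both cases $H(x,t)$ lies in $Y$, and in $B$ if $x\in A$.

Clearly $H(\cdot,0)=f\circ q$, and $H(x,t)=f(x)$ for $x\in C$. Finally,
$$H(\cdot,1)=u\cdot(f\circ q)+(1-u)\cdot(g\circ q)$$
is semialgebraic, because $f\circ q=f|_C\circ q$ on the set where $u>0$.
\end{proof}

\subsection{The general case}

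Two rounds of Proposition \ref{prop:affine} will be enough, thanks to the following lemma.

\begin{lema}\label{lem:two}
Let $M$ be a regular paracompact locally semialgebraic space. There are subsets $V_0,V_1\subset M$ and locally semialgebraic functions $u_0,u_1:M\to I$ such that
\begin{itemize}
\item[\emph{(i)}] each $V_i$ is the union of a locally finite family of pairwise disjoint open semialgebraic subspaces, and
\item[\emph{(ii)}] $\max\{u_0,u_1\}=1$, and the closure of $\{u_i>0\}$ is contained in $V_i$.
\end{itemize}
\end{lema}

\begin{proof}
Let $\{M_j\}_{j\in J}$ be a locally finite covering by open semialgebraic subspaces. Make $J$ a graph by joining $j$ and $j'$ when $M_j$ meets $M_{j'}$. Each vertex has finitely many neighbours. Choose a root in each component of the graph, and let $\ell(j)$ be the distance from $j$ to the root of its component.

For a component $\Gamma$ and $n\in\N$, let $M_{\Gamma,n}$ be the union of the finitely many $M_j$ with $j\in\Gamma$ and $\ell(j)=n$. These open semialgebraic subspaces form a locally finite family. Two of them with different indices can meet only if they have the same $\Gamma$ and consecutive values of $n$. So (i) holds if $V_i$ is the union of the $M_{\Gamma,n}$ with $n\equiv i\pmod 2$.

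Let $W_j$ be the union of the $M_{j'}$ which meet $M_j$. It is an open semialgebraic subspace containing the closure of $M_j$, and by Fact \ref{f:robson} we may regard it as a semialgebraic set. Define $\delta_j(x)=\dist(x,W_j\setminus M_j)$ on $W_j$, and $\delta_j=0$ elsewhere. This function is locally semialgebraic and is positive exactly on $M_j$. Hence the locally finite sum $d_i=\sum_{\ell(j)\equiv i}\delta_j$ is positive exactly on $V_i$. Put $d=\max\{d_0,d_1\}>0$ and
$$u_i=\max\{0,\,2d_i/d-1\}.$$
Then (ii) holds, as $\{u_i>0\}$ lies in the closed set $\{2d_i\ge d\}\subset V_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
\emph{Surjectivity.} Let $f:(M,A)\to(N,B)$ be an ld-map with $f|_C=h$, and take $V_i$ and $u_i$ from Lemma \ref{lem:two}. Let $W$ be one of the disjoint open semialgebraic pieces of $V_0$. Then $f(W)$ lies in a finite union $N'$ of charts of $N$, and by Fact \ref{f:robson} we may regard $W$ and $N'$ as semialgebraic sets. Apply Proposition \ref{prop:affine} to
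$$f|_W:(W,A\cap W)\to(N',B\cap N')$$
and the subset $C\cap W$. Doing this for every piece gives an ld-homotopy of pairs $H:V_0\times I\to N$ from $f|_{V_0}$ to a locally semialgebraic map, stationary on $C\cap V_0$. Define
$$H'(x,t)=\begin{cases}H(x,u_0(x)t)&\text{if }x\in V_0,\\ f(x)&\text{otherwise.}\end{cases}$$
This is continuous, since it equals $f(x)$ outside the closure of $\{u_0>0\}$. It is an ld-map, since each chart meets only finitely many pieces.

Thus $H'$ is a homotopy of pairs, stationary on $C$, from $f$ to a map $f_1$ which agrees with $H(\cdot,1)$ on $\{u_0=1\}$. So $f_1$ is locally semialgebraic on the closed admissible subspace $C_1=C\cup\{u_0=1\}$. Repeat the construction with $f_1,C_1,V_1,u_1$ in place of $f,C,V_0,u_0$. The resulting map $f_2$ is locally semialgebraic on $C_1\cup\{u_1=1\}=M$, and $\rho([f_2])=[f]$.

\emph{Injectivity.} Let $F:(M\times I,A\times I)\to(N,B)$ be an ld-homotopy, stationary on $C$, between two locally semialgebraic extensions of $h$. The space $M\times I$ is regular and paracompact, $A\times I$ is closed in it, and $F$ is locally semialgebraic on the closed admissible subspace
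$$C'=(M\times\{0,1\})\cup(C\times I).$$
By surjectivity, applied to $F|_{C'}$ in place of $h$, some locally semialgebraic map $(M\times I,A\times I)\to(N,B)$ agrees with $F$ on $C'$. This is the required locally semialgebraic homotopy.
\end{proof}

\begin{obs}
The proof works equally well for systems $(M,A_1,\dots,A_k)$ and $(N,B_1,\dots,B_k)$ with all $A_i$ closed. One triangulates compatibly with all these subsets, and in the definition of $U_\tau$ one asks that $x\notin A_i$ or $\tau\subset B_i$ for each $i$.
\end{obs}

\section{Homotopy groups}\label{sec:groups}

\begin{cor}\label{cor:groups}
Let $(N,B)$ be a pair of regular paracompact locally semialgebraic spaces, $y_0\in B$ and $n\ge1$. The natural maps
$$\pi_n(N,y_0)^{\cR_0}\to\pi_n(N,y_0)^{\cR}\qquad\text{and}\qquad\pi_n(N,B,y_0)^{\cR_0}\to\pi_n(N,B,y_0)^{\cR}$$
are bijections. They are isomorphisms whenever these sets are groups.
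\end{cor}

\begin{proof}
Apply Theorem \ref{teo:main} with $M=I^n$ and $h$ constant with value $y_0$. For the first map take $A=\emptyset$ and $C=\partial I^n$. For the second take $A=I^{n-1}\times\{0\}$, and for $C$ the closure of $\partial I^n\setminus A$. Both maps respect concatenation.
\end{proof}

In \cite[\S6.3]{BO2} the Hurewicz and Whitehead theorems for regular paracompact locally definable spaces are obtained from Theorem \ref{teo:main} and Corollary \ref{cor:groups}. One triangulates the spaces and transfers the semialgebraic theorems of \cite[Ch.~III]{DK}, using for Hurewicz the invariance of homology under expansions. We have not altered that deduction. With the proof above, it no longer depends on normal triangulations.

\begin{obs}
In Proposition \ref{prop:affine}, suppose that $X,A,C,Y,B$ and $f|_C$ are semialgebraic over a real closed subfield $k$ of $R$. The triangulations can be taken over $k$, and the functions $g_i$ of Proposition \ref{prop:leb} have rational coefficients. So the final map $H(\cdot,1)$ is semialgebraic over $k$. For semialgebraic sets, the same argument therefore also gives the invariance of homotopy sets under extension of the real closed field, due to Delfs and Knebusch \cite[Ch.~III, \S4]{DK}.
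\end{obs}

\end{document}
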